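\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\RRef}{Ref}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MW}{MW}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Realizing congruence subgroups of the mapping class groups\\ of rational $4$-manifolds by diffeomorphisms}
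\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_N=\CP^2\# N\overline{\CP^2}$, and let $\Mod(M_N)\cong \OO(1,N)(\Z)$ be its topological mapping class group. Lee proved that if $w\in H_2(M_N;\Z)$ is primitive, isotropic and of minimal genus $0$, then a finite-index abelian subgroup of the stabilizer $\Stab(w)$ lifts to $\Diff^+(M_N)$. We prove that for $N\le 9$ a finite-index subgroup of the whole group $\Mod(M_N)$ lifts. The subgroup is an explicit congruence subgroup, the range of $N$ is sharp, and over the stabilizer of every primitive isotropic class the lift almost preserves a holomorphic Lefschetz fibration. For arbitrary $N$ we lift a single group that contains a finite-index subgroup of $\Stab(w)$ for every $w$ of minimal genus $0$. We also extend Lee's theorem to isotropic classes of any genus.
\end{abstract}

\section{Introduction}

For $N\ge 0$ let $M_N:=\CP^2\# N\overline{\CP^2}$, and let
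\[
\Mod(M_N):=\pi_0(\Homeo^+(M_N))
\]
be its topological mapping class group. Write $L$ for the lattice $H_2(M_N;\Z)$ and $x\cdot y$ for the intersection form. By work of Freedman and Quinn (\cite{freedman,quinn}, see also \cite{gghkp}), the action on homology identifies $\Mod(M_N)$ with $\OO(L)\cong\OO(1,N)(\Z)$. A subgroup $\Gamma\le\Mod(M_N)$ \emph{lifts} if the natural map
\[
q:\Diff^+(M_N)\to\Mod(M_N)
\]
has a homomorphic section over $\Gamma$. The Nielsen realization problem asks which subgroups lift.

A nonzero class $w\in L$ is \emph{isotropic} if $w\cdot w=0$. For primitive isotropic $w$, let $\Lambda_w\cong\Z^{N-1}$ be the kernel of the action of $\Stab(w)$ on $w^\perp/\Z w$. It has finite index in $\Stab(w)$. Lee \cite[Theorem 1.5]{lee} proved that $\Lambda_w$ lifts when $w$ has minimal genus $0$, that is, when $w$ is represented by a smoothly embedded sphere. Her lift \emph{almost preserves} a holomorphic genus-$0$ Lefschetz fibration $p:M_N\to\CP^1$ with fiber class $w$. This means that there are disjoint neighborhoods $V_j$ of the critical values such that the group preserves the complement of $\bigcup_j p^{-1}(V_j)$ and permutes the fibers there. As in \cite{lee}, a fibration of $M_N$ is called holomorphic if it is so for some complex structure.

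The group $\Mod(M_N)$ is virtually a lattice in the isometry group of hyperbolic $N$-space, and each $\Lambda_w$ belongs to a single cusp. The purpose of this paper is to pass from one cusp to the whole lattice.

\bigskip
\noindent
{\bf Lifting a subgroup of finite index.} Let $\Mod^+(M_N)$ be the index-$2$ subgroup that preserves each component of the cone $\{x\cdot x>0\}\subseteq L\otimes\R$. Let $L_{\rm ev}\le L$ be the sublattice of classes of even square.

\begin{defn}
Set $\Gamma_N:=\{g\in\Mod^+(M_N): g(x)-x\in 2L_{\rm ev}\text{ for all }x\in L\}$.
\end{defn}

This is a normal subgroup of finite index in $\Mod(M_N)$. It lies between the congruence subgroups of $\Mod^+(M_N)$ of levels $4$ and $2$.

\begin{thm}[{\bf Realizing $\Gamma_N$ by diffeomorphisms}]\label{thm:main}
Let $2\le N\le 9$. There is a homomorphism $\rho:\Gamma_N\to\Diff^+(M_N)$ with $q(\rho(g))=g$ for all $g\in\Gamma_N$. Moreover, for every primitive isotropic class $w$, the group $\rho(\Gamma_N\cap\Stab(w))$ almost preserves a holomorphic Lefschetz fibration $M_N\to\CP^1$ with fiber class $w$.
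\end{thm}

Let $D_N\le\Mod(M_N)$ denote the image of $q$. Friedman--Morgan \cite{fm} showed that $D_N$ has infinite index when $N\ge 10$, and $\Mod(M_N)$ is finite when $N\le 1$. We therefore obtain a complete answer to the question of virtual sections.

\begin{cor}[{\bf Virtual sections}]
Some finite-index subgroup of $\Mod(M_N)$ lifts to $\Diff^+(M_N)$ if and only if $N\le 9$.
\end{cor}

\bigskip
\noindent
{\bf Arbitrarily many blowups.} Let $R_N\le D_N$ be the group generated by the reflections in the classes of all $(-1)$-curves on the blowup of $\CP^2$ at $N$ very general points. Write $\Lambda_w^2:=\{\lambda^2:\lambda\in\Lambda_w\}$, a subgroup of index $2^{N-1}$ in $\Lambda_w$.

\begin{thm}[{\bf All genus-$0$ cusps at once}]\label{thm:allN}
For every $N\ge 2$, the normal subgroup $\Gamma_N\cap R_N$ of $D_N$ has a lift $\rho$ to $\Diff^+(M_N)$. For every primitive isotropic class $w$ of minimal genus $0$, this subgroup meets $\Stab(w)$ in $\Lambda_w^2$, and $\rho(\Lambda_w^2)$ almost preserves a holomorphic genus-$0$ Lefschetz fibration with fiber class $w$.
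\end{thm}

At a given cusp these theorems see $\Lambda_w^2$ rather than all of $\Lambda_w$. In general this cannot be avoided when the cusps are treated together.

\begin{prop}\label{prop:sharp}
Let $N\ge 6$, and let $w$ range over the primitive isotropic classes of minimal genus $0$.
\begin{enumerate}[(a)]
\item The subgroup generated by all the $\Lambda_w$ does not lift.
\item If a normal subgroup $\Gamma$ of $D_N$ lifts and contains $\Lambda_w^2$, then $\Gamma\cap\Lambda_w=\Lambda_w^2$.
\end{enumerate}
\end{prop}

For a single cusp no index is lost, and the hypothesis on the genus in Lee's theorem can be removed. Let $H,E_1,\dots,E_N$ be the standard basis of $L$, and put
\[
v:=H-E_1,\qquad f:=3H-E_1-\dots-E_9\quad(N\ge 9).
\]

\begin{thm}[{\bf Isotropic classes of any genus}]\label{thm:anygenus}
Let $N\ge2$ and let $w$ be any primitive isotropic class. Then $\Lambda_w\cap D_N$ lifts, and
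\begin{enumerate}[(a)]
\item if $w$ has minimal genus $0$, then $\Lambda_w\cap D_N=\Lambda_w$;
\item if $N\ge 9$ and $w\in D_N\cdot f$, then $\Lambda_w\cap D_N\cong\Z^8$, and the lift can be chosen to preserve each fiber of a holomorphic genus-$1$ Lefschetz fibration with fiber class $w$;
\item in all other cases $\Lambda_w\cap D_N$ is trivial.
\end{enumerate}
In particular, $\Lambda_w$ lifts if and only if $w$ has minimal genus $0$ or $N=9$.
\end{thm}

Case (a) is Lee's theorem, which we quote, and the case $N=9$ of (b) is classical. We leave two questions open: whether a finite-index subgroup of $D_N$ lifts for $N\ge10$, and whether for $N\le 9$ a given $\Lambda_w$ always lies in a finite-index subgroup that lifts.

\bigskip
\noindent
{\bf Idea of the proof.} The reflection in a $(-1)$-curve is induced by a diffeomorphism supported near the curve. Such diffeomorphisms commute when the curves are disjoint, but they are not involutions. So they give an action of a right-angled Artin group, while the reflections generate the corresponding right-angled Coxeter group. We let the Coxeter group act on a disjoint union of copies of $M_N$: a generator exchanges the copies in pairs, using the diffeomorphism in one direction and its inverse in the other. The stabilizer of one copy then lifts. For $N=9$ the Coxeter group has infinite index, and we combine it with the automorphisms of a rational elliptic surface.

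\bigskip
\noindent
{\bf Related work.} The closest results are Lee's theorem and the realization of smooth Mordell--Weil groups of elliptic surfaces by Farb--Looijenga \cite{fl}. Both concern abelian groups fixing one isotropic class. Finite subgroups of $\Mod(M_N)$ are studied by Lee \cite{lee-dp}, who finds some that do not lift already for $N=2,3$, and by Lee--Lewis--Raman \cite{llr}. Wang--Wilkinson \cite{ww} construct entropy-minimizing representatives of individual hyperbolic classes. Theorem \ref{thm:main} contrasts with the cases of surfaces of large genus (Morita \cite{morita}) and of the K3 manifold (Giansiracusa--Kupers--Tshishiku \cite[Section 6]{gkt}), where no finite-index subgroup of the smooth mapping class group lifts.

Several of our ingredients are known. The group generated by reflections in $(-1)$-curves appears in \cite{fm}, and the diffeomorphisms inducing these reflections are standard; we use the model of \cite[Section 3.2]{lee}. For $N\le8$ this is the right-angled reflection group studied by Potyagailo--Vinberg \cite{pv} and by Everitt--Ratcliffe--Tschantz \cite{ert}, who relate it to the level-$2$ congruence subgroup. Mapping a group to a right-angled Artin group by co-orienting walls is an idea from the theory of special cube complexes (Crisp--Wiest \cite{cw}, Haglund--Wise \cite{hw}). Kapovich \cite{kapovich} used right-angled Artin groups to make hyperbolic lattices act by Hamiltonian diffeomorphisms; those actions are trivial on homology.

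\bigskip
\noindent
{\bf Organization of the paper.} Section \ref{sec:prelim} contains the algebra and algebraic geometry that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:allN} and Proposition \ref{prop:sharp} in Section \ref{sec:allN}, and Theorem \ref{thm:anygenus} in Section \ref{sec:anygenus}.

\section{Reflections and isotropic classes in $\Mod(M_N)$}\label{sec:prelim}

\subsection{The group $D_N$ and its cusps}

If $\alpha\in L$ has square $-1$ or $-2$, let $\RRef_\alpha(x):=x-2\frac{x\cdot\alpha}{\alpha\cdot\alpha}\alpha$. Put
\[
\alpha_0:=H-E_1-E_2-E_3,\qquad \alpha_i:=E_i-E_{i+1}\ \ (1\le i<N),\qquad\alpha_N:=E_N.
\]
The Weyl group $W_N$ is generated by the $\RRef_{\alpha_i}$ with $0\le i<N$, where $\alpha_0$ is omitted if $N=2$. It fixes the canonical class $K:=-3H+\sum_i E_i$. We use the following results.

\begin{thm}\label{thm:known}
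Let $N\ge2$.
\begin{enumerate}[(a)]
\item {\rm (Wall \cite[Theorem 2]{wall})} If $N\le9$ then $D_N=\Mod(M_N)$.
\item {\rm (Friedman--Morgan \cite{fm}, Li--Li \cite[Section 3]{ll2})} The group $D_N$ is generated by $-\Id$, $W_N$, $\RRef_{E_N}$ and $\RRef_{H-E_1-E_2}$. The last generator is redundant for $N\ge3$.
\item {\rm (Li--Li \cite[Theorem 4.2]{ll1})} The primitive isotropic classes of minimal genus $0$ form the orbit $D_N\cdot v$.
\item {\rm (see \cite[Lemma 2.7]{lee})} If $N\le 8$, every primitive isotropic class has minimal genus $0$.
\end{enumerate}
\end{thm}

The next lemma is standard Coxeter theory. We need it for sets of roots that may be infinite and linearly dependent.

\begin{lem}\label{lem:coxeter}
Let $\Delta\subseteq L$ be a set of classes of square $-1$ or $-2$ such that $\alpha\cdot\beta\ge0$ for distinct $\alpha,\beta\in\Delta$. Suppose that some $h\in L$ has $h\cdot\alpha>0$ for all $\alpha\in\Delta$. Let $W(\Delta):=\langle\RRef_\alpha:\alpha\in\Delta\rangle$.
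\begin{enumerate}[(a)]
\item The $\RRef_\alpha$ are Coxeter generators of $W(\Delta)$, and no nontrivial element of $W(\Delta)$ preserves $\Delta$.
\item If $x\cdot\alpha\ge0$ for all $\alpha\in\Delta$, then the stabilizer of $x$ in $W(\Delta)$ is generated by the $\RRef_\alpha$ with $\alpha\in\Delta$ and $x\cdot\alpha=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The integers $2\,\alpha\cdot\beta/\alpha\cdot\alpha$ form a generalized Cartan matrix. Let $\widetilde W$ be the associated Coxeter group, with generators $s_\alpha$ and length function $\ell$. It acts on the free module $\Z^\Delta$ and on $L$, and the natural map $\Z^\Delta\to L$ is equivariant. Given $g\neq1$ in $\widetilde W$, choose $\alpha$ with $\ell(gs_\alpha)<\ell(g)$. By \cite[Proposition 4.2.5]{bb}, applied to a finite subset of $\Delta$, the vector $g(\alpha)\in\Z^\Delta$ is nonzero and has nonpositive coefficients. Hence $h\cdot g(\alpha)<0$. So $g$ acts nontrivially on $L$ and does not preserve $\Delta$, which proves (a).

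If $g$ fixes a class $x$ as in (b), then $0\le x\cdot\alpha=x\cdot g(\alpha)\le0$. Thus $x\cdot\alpha=0$, and (b) follows by induction on $\ell(g)$.
\end{proof}

\begin{lem}\label{lem:orbits}
Let $N\ge9$ and let $w$ be a primitive isotropic class with $\Stab(w)\cap D_N$ infinite. Then $w\in D_N\cdot v$ or $w\in D_N\cdot f$. The group $\Stab(f)\cap D_N$ is generated by the $\RRef_{\alpha_i}$ with $i\ne9$.
\end{lem}
\begin{proof}
Lemma \ref{lem:coxeter} applies to the basis $\Delta=\{\alpha_0,\dots,\alpha_N\}$, and $D_N=\{\pm\Id\}\times W(\Delta)$. We first apply the usual Cremona reduction (compare \cite[Lemma 3.4]{ll1}). Choose $w=dH-\sum m_iE_i$ in its $D_N$-orbit with $d>0$ minimal and $m_1\ge\dots\ge m_N\ge0$. The coefficient of $H$ in $\RRef_{\alpha_0}(w)$ is positive and equals $d+w\cdot\alpha_0$. By minimality $w\cdot\alpha_0\ge0$, so $w\cdot\alpha_i\ge0$ for all $i$. Since $\Stab(w)\le\Mod^+(M_N)$, the group $\Stab(w)\cap D_N$ is generated by the reflections indexed by $I:=\{i:w\cdot\alpha_i=0\}$. Lemma \ref{lem:coxeter}(b) gives the assertion about $f$ in the same way.

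Consider the classes
\[
u_0=H,\quad u_1=H-E_1,\quad u_2=2H-E_1-E_2,\quad u_j=3H-E_1-\dots-E_j\ \ (3\le j\le N).
\]
Then $u_j\cdot\alpha_i=0$ for $i\ne j$, so $\Stab(w)\cap D_N$ fixes $u_j$ for every $j\notin I$. An infinite subgroup of $\OO(L)$ fixes no class of positive square. Therefore $I$ contains $0,2,3,\dots,8$. If $1\in I$, then $m_1=\dots=m_9=d/3$, and $w=f$ because $w$ is primitive and isotropic. If $1\notin I$, then $I$ contains every $j\ge9$, since $tu_1+u_j$ has positive square for large $t$. In that case $m_2=\dots=m_N=0$ and $w=v$.
\end{proof}

\subsection{Exceptional curves and conic bundles}\label{sec:surfaces}

From now on $X$ is one of the following complex surfaces, identified with $M_N$ in the usual way:
\begin{enumerate}[(i)]
\item the blowup of $\CP^2$ at $N\ge2$ very general points;
\item the blowup of $\CP^2$ at the $N=9$ base points of a general pencil of cubics.
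\end{enumerate}
In case (ii) the pencil defines a genus-$1$ Lefschetz fibration $\pi:X\to\CP^1$ with irreducible fibers and fiber class $f=-K$.

Let $\cE\subseteq L$ be the set of classes of $(-1)$-curves on $X$, and let $C_e$ be the curve in the class $e\in\cE$. For $e\ne e'$ we have $e\cdot e'\ge0$, with equality exactly when $C_e\cap C_{e'}=\emptyset$. Let $\cC$ be the set of fiber classes of \emph{conic bundles} on $X$. These are the genus-$0$ Lefschetz fibrations $X\to\CP^1$, holomorphic for the given complex structure, whose singular fibers are pairs of $(-1)$-curves.

\begin{lem}\label{lem:curves}
The set $\cE$ is $W_N$-invariant and contains $E_N$ and $H-E_1-E_2$. The set $\cC$ contains $W_N\cdot v$.
\end{lem}
\begin{proof}
In case (i) the statement about $\cE$ is clear for $N=2$, and for $N\ge3$ it is Nagata's theorem that $\cE=W_N\cdot E_N$ (\cite{nagata}; see also \cite{do}). In case (ii) we check that $\cE$ consists of all $e$ with $e\cdot e=K\cdot e=-1$. Such a class is effective by Riemann--Roch. Since $e\cdot f=1$ and the fibers of $\pi$ are irreducible, $e=[C]+mf$ for a section $C$ and some $m\ge0$. Sections are $(-1)$-curves by adjunction, so $e\cdot e=-1+2m$ and $m=0$.

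Let $g\in W_N$. The curves $C_{g(E_i)}$ are disjoint, and contracting them gives $\CP^2$ with line class $g(H)$. Projection from the image of $C_{g(E_1)}$ is a morphism $X\to\CP^1$ with fiber class $g(v)$. Its singular fibers are the curves $C_{g(E_i)}\cup C_{g(v-E_i)}$ for $2\le i\le N$.
\end{proof}

Let $R:=\langle\RRef_e:e\in\cE\rangle$, so that $R=R_N$ in case (i). Lemma \ref{lem:coxeter} applies to $\cE$, with $h$ an ample class. If $e\cdot e'\ge1$ then $\RRef_e\RRef_{e'}$ has infinite order. Hence $R$ has the presentation
\begin{equation}\label{eq:presentation}
R=\big\langle\, \RRef_e\ (e\in\cE)\ \big|\ \RRef_e^2=1,\ \ \RRef_e\RRef_{e'}=\RRef_{e'}\RRef_e\text{ if }e\cdot e'=0\,\big\rangle.
\end{equation}
The group $R$ lies in $D_N$ (see Lemma \ref{lem:local}). By Theorem \ref{thm:known}(b) and Lemma \ref{lem:curves}, it is normal in $D_N$ and
\begin{equation}\label{eq:DN}
D_N=\{\pm\Id\}\cdot R\cdot W_N.
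\end{equation}

\subsection{The congruence subgroup $\Gamma_N$}\label{sec:congruence}

Let $w$ be primitive and isotropic. For $c\in w^\perp$ of even square, the \emph{Eichler transformation} $T(w,c)$ is given by
\[
T(w,c)(x):=x+(x\cdot w)c-(x\cdot c)w-\tfrac12(c\cdot c)(x\cdot w)w.
\]
The map $c\mapsto T(w,c)$ is an isomorphism from the group of even elements of $w^\perp/\Z w$ onto $\Lambda_w$; see \cite[Lemma 2.5]{lee}. If $e\in w^\perp$ has square $-1$, a direct computation gives
\begin{equation}\label{eq:eichler}
T(w,2e)=\RRef_e\RRef_{w-e}.
\end{equation}
We identify $v^\perp/\Z v$ with $\Pi:=\Z\{E_2,\dots,E_N\}$ and put $\Pi_{\rm ev}:=\Pi\cap L_{\rm ev}$.

\begin{lem}\label{lem:cusp}
If $w\in D_N\cdot v$ then $\Gamma_N\cap\Stab(w)=\Lambda_w^2\le R$. If $u\in W_N\cdot v$ then
\[
\Lambda_u^2\le\langle\RRef_e:e\in\cE,\ e\cdot u=0\rangle.
\]
\end{lem}
\begin{proof}
By conjugation we may assume that $w=u=v$. Let $g\in\Gamma_N\cap\Stab(v)$ and $i\ge2$. Then $g(E_i)=\pm E_j+mv$ for some $j\ge2$ and $m\in\Z$. As $g(E_i)-E_i\in2L$, we have $j=i$ and $m$ is even. The sign is $+$ because $-E_i+\frac m2v$ has odd square. Therefore $g=T(v,c)$ with $c\in\Pi_{\rm ev}$. The class $g(H)-H=c-\frac12(c\cdot c)v$ lies in $2L_{\rm ev}$ only if $c\in2\Pi_{\rm ev}$. Conversely, the formula for $T$ shows that $T(v,c)\in\Gamma_N$ for all $c\in2\Pi_{\rm ev}$. Finally, $\Lambda_v^2$ lies in the group generated by the $T(v,2E_i)$, so the remaining assertions follow from \eqref{eq:eichler}.
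\end{proof}

For Theorem \ref{thm:main} we choose a surface $X$ and a group $A$ of automorphisms of $X$ as follows.
\begin{itemize}
\item If $N\le7$, then $X$ is as in (i) and $A=1$.
\item If $N=8$, then $X$ is as in (i) and $A$ is generated by the Bertini involution. This involution fixes $K$ and acts as $-\Id$ on $K^\perp$ \cite[Section 8.8]{dolgachev}. It sends $e\in\cE$ to $-2K-e$, so $A$ acts freely on $\cE$.
\item If $N=9$, then $X$ is as in (ii) and $A=\MW\rtimes\langle\iota\rangle$. Here $C_{E_9}$ is the zero section, $\MW$ is the Mordell--Weil group of fiberwise translations by sections, and $\iota$ is the fiberwise inversion.
\end{itemize}
In the last case we use the following standard facts (see \cite{ss} or \cite[Section 1.2]{fl}). The group $\MW$ acts simply transitively on the set $\cE$ of sections. Since the fibers are irreducible, $f^\perp/\Z f$ is identified with $\mathrm{Pic}^0$ of the generic fiber, so $\MW$ acts trivially on it and $\iota$ acts as $-\Id$. This lattice is the negative definite $E_8$ lattice. The group $\Lambda_f$ preserves $\cE$, and it acts freely there because $T(f,c)(e)\equiv e+c$ modulo $f$. Hence $\MW$ maps isomorphically onto $\Lambda_f$.

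In every case $A$ acts faithfully on $L$, and we also regard it as a subgroup of $\Mod(M_N)$. It permutes $\cE$, so Lemma \ref{lem:coxeter}(a) gives $\langle R,A\rangle=R\rtimes A$.

\begin{lem}\label{lem:contained}
Let $2\le N\le9$. Then $\Gamma_N\le R\rtimes A$. If $N=9$, then $\Gamma_9\cap\Stab(f)\le A$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:known}(a) and \eqref{eq:DN} we have $\Mod^+(M_N)=R\cdot W_N$, and $R$ acts trivially on $L/2L$. So for both assertions it suffices to prove that an isometry $g$ lies in $A$ if $g(K)=K$ and $g\equiv\Id\pmod2$.

Suppose that $g'$ is a finite-order isometry of a unimodular lattice, with $g'\equiv\Id\pmod 2$. Then $g'^2\equiv\Id\pmod4$, so $g'^2=\Id$ by Minkowski's lemma. The projections $\frac12(\Id\pm g')$ are integral. Thus the lattice is the orthogonal direct sum of the two eigenlattices of $g'$, and both are unimodular.

If $N\le8$, then $K\cdot K>0$ and $g$ has finite order. Its $(-1)$-eigenlattice is a unimodular sublattice of $K^\perp$, which is even and negative definite of rank $N$. The rank of this eigenlattice is therefore divisible by $8$. So either $g=\Id$, or $N=8$ and $g$ is the Bertini involution.

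If $N=9$, apply the same observation to $f^\perp/\Z f$. Since $E_8$ is indecomposable, $g$ acts on it as $\pm\Id$. Hence $g$ or $\iota g$ lies in $\Lambda_f=\MW$.
\end{proof}

\section{Theorem \ref{thm:main}: Lifting $\Gamma_N$ to $\Diff^+(M_N)$}\label{sec:main}

The following definition isolates the geometric input. In it, $(X,A)$ is either one of the pairs chosen in Section \ref{sec:congruence}, or any surface from Section \ref{sec:surfaces} together with $A=1$. We write $G:=R\rtimes A$.

\begin{defn}
A \emph{reflection system} for $(X,A)$ is a family $(r_e)_{e\in\cE}$ in $\Diff^+(X)$ with the following properties.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $[r_e]=\RRef_e$ for all $e\in\cE$.
\item $r_e$ and $r_{e'}$ commute whenever $e\cdot e'=0$.
\item $a\, r_e\, a^{-1}=r_{a(e)}$ for all $a\in A$ and $e\in\cE$.
\item For every $u\in\cC$ there are a genus-$0$ Lefschetz fibration $p$ with fiber class $u$, holomorphic for some complex structure, and disks $V_j$ with disjoint closures around its critical values, such that $\supp(r_e)\subseteq\bigcup_jp^{-1}(V_j)$ whenever $e\cdot u=0$.
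\end{enumerate}
\end{defn}

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}[(1)]
\item Construct a reflection system when $N\le9$.
\item Use it to make $G$ act on a finite disjoint union of copies of $X$, in such a way that $\Gamma_N\cap G$ preserves one copy.
\item Describe this action on the stabilizers of isotropic classes.
\end{enumerate}
Steps 2 and 3 hold for every $N$ and will be used again in Section \ref{sec:allN}.

\subsection{Step 1: Constructing the diffeomorphisms $r_e$}

\begin{lem}\label{lem:local}
Let $e\in\cE$ and let $U$ be a neighborhood of $C_e$. There is $r\in\Diff^+(X)$ supported in $U$ with $[r]=\RRef_e$. Given a holomorphic involution of $X$ that fixes $C_e$ pointwise, $r$ can be chosen to commute with it.
\end{lem}
\begin{proof}
Contract $C_e$ to a point and choose holomorphic coordinates $z\in\C^2$ centered there. If an involution is given, it descends to the contracted surface and its derivative at the point is a scalar. Linearizing it, we may assume that it is $z\mapsto-z$.

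Choose $\delta>0$ so small that the preimage in $X$ of $\{|z|\le\delta\}$ lies in $U$. Complex conjugation on $\C^2$ belongs to $\SO(4)$. Hence there is a smooth path $\eta:[0,\delta]\to\SO(4)$ equal to complex conjugation near $0$ and to $\Id$ near $\delta$. The diffeomorphism $z\mapsto\eta(|z|)z$ commutes with $-\Id$ and extends by the identity. It is antiholomorphic near $0$, so it lifts to a diffeomorphism $r$ of $X$. This lift reverses the orientation of $C_e$. It is the identity outside the preimage of the ball, and every class in $e^\perp$ is represented there. So $[r]=\RRef_e$.
\end{proof}

\begin{prop}\label{prop:system9}
For $2\le N\le9$, the pair $(X,A)$ of Section \ref{sec:congruence} has a reflection system.
\end{prop}
\begin{proof}
The group $A$ has finitely many orbits on $\cE$: the set $\cE$ is finite if $N\le8$, and the action is transitive if $N=9$. For $e\in\cE$ we have
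\[
(K-e)\cdot(K-e)=10-N>0,
\]
so only finitely many classes have a given square and a given product with $K-e$. Elements $x$ of $\cE$ and of $\cC$ have $(x\cdot x,K\cdot x)$ equal to $(-1,-1)$ and $(0,-2)$ respectively. Hence $e$ is orthogonal to only finitely many elements of $\cE\cup\cC$. Every $u\in\cC$ is orthogonal to some $e\in\cE$, since a conic bundle on $X$ has a singular fiber. It follows that $A$ has finitely many orbits on $\cC$ and on the set of orthogonal pairs in $\cE$.

Let $e_1,\dots,e_m$ represent the orbits on $\cE$. The stabilizer of $e_i$ in $A$ is trivial if $N\le 8$. If $N=9$ we take $e_1=E_9$; its stabilizer is $\langle\iota\rangle$, and $\iota$ fixes $C_{E_9}$ pointwise. Given neighborhoods $U_i$ of $C_{e_i}$, Lemma \ref{lem:local} provides $r_{e_i}$ supported in $U_i$ and commuting with the stabilizer of $e_i$. The formula $r_{a(e_i)}:=a\,r_{e_i}a^{-1}$ then defines a family satisfying (R1) and (R3).

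By (R3), it is enough to arrange (R2) for one orthogonal pair in each $A$-orbit and (R4) for one class in each $A$-orbit. For such a pair $(e,e')$ the curves $C_e$ and $C_{e'}$ are disjoint, so $r_e$ and $r_{e'}$ have disjoint supports if the $U_i$ are small enough. For such a class $u$, fix a conic bundle $p$ and disks $V_j$. The curves $C_e$ with $e\cdot u=0$ are the finitely many components of the singular fibers, so (R4) also holds if the $U_i$ are small enough. These are finitely many smallness conditions, and they can all be met.
\end{proof}

\subsection{Step 2: An action on several copies of $M_N$}

Fix a reflection system for $(X,A)$ and put $\Gamma:=\Gamma_N\cap G$. The set $\Phi:=G\cdot\cE$ consists of classes of square $-1$, and $\Phi=-\Phi$.

\begin{lem}\label{lem:sign}
There is a $\Gamma$-invariant function $\varepsilon:\Phi\to\{\pm1\}$ with $\varepsilon(-x)=-\varepsilon(x)$.
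\end{lem}
\begin{proof}
If $\gamma(x)=-x$ with $\gamma\in\Gamma_N$, then $-2x\in2L_{\rm ev}$, so $x$ has even square and $x\notin\Phi$. Negation therefore acts freely on the set of $\Gamma$-orbits in $\Phi$. Assign opposite signs to the two orbits in each pair.
\end{proof}

\begin{prop}\label{prop:action}
Let $\widehat X:=X\times(\Gamma\backslash G)$. For $e\in\cE$ and $a\in A$, the formulas
\begin{equation}\label{eq:action}
\RRef_e\cdot(y,\Gamma k):=\big(r_e^{\,\varepsilon(k(e))}(y),\ \Gamma k\RRef_e\big),\qquad a\cdot(y,\Gamma k):=\big(a(y),\ \Gamma ka^{-1}\big)
\end{equation}
define a smooth action of $G$ on $\widehat X$. It has the form
\[
g\cdot(y,\Gamma k)=\big(\sigma(g,\Gamma k)(y),\ \Gamma kg^{-1}\big),
\]
where $\sigma(g,\Gamma k)\in\Diff^+(X)$ and $[\sigma(g,\Gamma k)]=g$.
\end{prop}
\begin{proof}
The formulas depend only on the coset $\Gamma k$ because $\varepsilon$ is $\Gamma$-invariant. The second one defines an action of $A$. Write $s_e=\RRef_e$. By \eqref{eq:presentation}, three kinds of relations of $R\rtimes A$ remain to be checked.

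First, $ks_e(e)=-k(e)$, and so
\[
s_e\cdot s_e\cdot(y,\Gamma k)=\big(r_e^{-\varepsilon(k(e))}r_e^{\,\varepsilon(k(e))}(y),\ \Gamma k\big)=(y,\Gamma k).
\]
Second, if $e\cdot e'=0$ then $ks_e(e')=k(e')$, and so
\[
s_{e'}\cdot s_e\cdot(y,\Gamma k)=\big(r_{e'}^{\,\varepsilon(k(e'))}r_e^{\,\varepsilon(k(e))}(y),\ \Gamma ks_es_{e'}\big).
\]
This is symmetric in $e$ and $e'$ by (R2). Third, (R3) gives
\[
a\cdot s_e\cdot a^{-1}\cdot(y,\Gamma k)=\big(a\,r_e^{\,\varepsilon(ka(e))}a^{-1}(y),\ \Gamma kas_ea^{-1}\big)=s_{a(e)}\cdot(y,\Gamma k).
\]
The last assertion holds for the generators by (R1), and it is preserved under composition.
\end{proof}

The subgroup $\Gamma$ preserves the copy of $X$ indexed by the trivial coset. Hence
\begin{equation}\label{eq:rho}
\rho:\Gamma\to\Diff^+(X),\qquad\rho(\gamma):=\sigma(\gamma,\Gamma)
\end{equation}
is a homomorphism, and $q(\rho(\gamma))=\gamma$ for all $\gamma\in\Gamma$.

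\subsection{Step 3: The action of the cusp groups}

For $k\in G$ let $\psi_k:=\sigma(k^{-1},\Gamma)$. This is the diffeomorphism by which $k^{-1}$ carries the copy indexed by $\Gamma$ to the copy indexed by $\Gamma k$, and $[\psi_k]=k^{-1}$. If $kgk^{-1}\in\Gamma$, then $g$ preserves the latter copy and
\begin{equation}\label{eq:conj}
\rho(kgk^{-1})=\psi_k^{-1}\circ\sigma(g,\Gamma k)\circ\psi_k.
\end{equation}
If $p$ is a holomorphic Lefschetz fibration with fiber class $u$, then $p\circ\psi_k$ is one with fiber class $k(u)$, for the pulled-back complex structure. The sign of the fiber class is immaterial: conjugating the complex structures of the total space and the base reverses the orientation of the fibers and preserves that of $M_N$.

\begin{prop}\label{prop:cusps}
Let $w\in D_N\cdot v$. Then $\Gamma\cap\Stab(w)=\Lambda_w^2$, and $\rho(\Lambda_w^2)$ almost preserves a holomorphic genus-$0$ Lefschetz fibration with fiber class $w$.
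\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{lem:cusp}. By \eqref{eq:DN} we may write $w=\pm k(u)$ with $k\in R$ and $u\in W_N\cdot v\subseteq\cC$. Then $\Lambda_w^2=k\Lambda_u^2k^{-1}$. Let $p$ and $V_j$ be given by (R4) for $u$. By Lemma \ref{lem:cusp}, every $g\in\Lambda_u^2$ is a product of reflections $\RRef_e$ with $e\in\cE$ and $e\cdot u=0$. By \eqref{eq:action}, $\sigma(g,\Gamma k)$ is a product of the corresponding maps $r_e^{\pm1}$, so it is the identity outside $\bigcup_jp^{-1}(V_j)$. Now \eqref{eq:conj} shows that $\rho(\Lambda_w^2)$ acts trivially outside $\bigcup_j(p\circ\psi_k)^{-1}(V_j)$. In particular it almost preserves $p\circ\psi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the reflection system of Proposition \ref{prop:system9}. By Lemma \ref{lem:contained} we have $\Gamma=\Gamma_N$, so \eqref{eq:rho} is a lift of $\Gamma_N$.

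Let $w$ be primitive and isotropic. If $w\in D_N\cdot v$, apply Proposition \ref{prop:cusps}. Otherwise $N=9$ by Theorem \ref{thm:known}, and $w\in D_9\cdot f$ by Lemma \ref{lem:orbits}. Since $W_9$ fixes $f$, we have $w=\pm k(f)$ with $k\in R$. Every element of $\Gamma_9\cap\Stab(w)$ has the form $kak^{-1}$ with $a\in\Gamma_9\cap\Stab(f)\le A$. By \eqref{eq:action} and \eqref{eq:conj}, its image under $\rho$ is $\psi_k^{-1}a\psi_k$. This map preserves every fiber of $\pi\circ\psi_k$.
\end{proof}

\section{Theorem \ref{thm:allN}: Arbitrarily many blowups}\label{sec:allN}

For $N\ge10$ each $(-1)$-curve is disjoint from infinitely many others, and the proof of Proposition \ref{prop:system9} breaks down. We instead choose the $r_e$ one at a time, and ask only that any finitely many of their supports can be moved close to the corresponding curves by a single isotopy.

\subsection{Shrinking neighborhoods of curves}

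The curves in the next lemma may be tangent, and many of them may pass through one point.

\begin{lem}\label{lem:shrink}
Let $C_1,\dots,C_m$ be distinct, smooth, irreducible complex curves in $X$. There are compact neighborhoods $P_i$ of $C_i$ with the following property. For any open neighborhoods $U_i$ of $C_i$, some diffeomorphism $\varphi$ isotopic to the identity satisfies $\varphi(P_i)\subseteq U_i$ for all $i$.
\end{lem}
\begin{proof}
Let $S$ be the finite set of points lying on at least two of the curves. Around the points $y\in S$ choose disjoint closed coordinate balls $B_y$, and let $d_y$ be the squared Euclidean distance to $y$. Take $B_y$ so small that it meets only the curves through $y$, and that the restriction of $d_y$ to each of them has no critical point in $B_y-\{y\}$. Let $\mu_i:X\to\R_{\ge0}$ be the squared Hermitian norm of a section of $\mathcal O(C_i)$ defining $C_i$.

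We claim that there is a smooth vector field $\xi$ on $X-S$ such that
\begin{enumerate}[(1)]
\item for each $i$, $\xi$ is tangent to $C_i-S$ and $\xi\mu_i\le-\mu_i$ on a neighborhood of $C_i-S$;
\item for each $y\in S$, $\xi d_y\le-d_y$ on $B_y-\{y\}$.
\end{enumerate}
These conditions are convex, so by a partition of unity it suffices to satisfy them near each point $x\in X-S$. This is clear if $x$ lies on none of the curves. If $x\in C_i$, choose smooth coordinates $(z_1,z_2)\in\R^2\times\R^2$ with $\mu_i=|z_2|^2$, on a neighborhood of $x$ that misses the other curves. For any constant $b\in\R^2$, the field $(b,-z_2)$ satisfies (1). If $x\in B_y$, choose $b$ so that the inequality in (2) is strict at $x$; it then holds near $x$. This proves the claim.

By compactness there is $\delta>0$ such that each set $\{\mu_i\le\delta\}$ misses the balls $B_y$ with $y\notin C_i$, and such that $\xi\mu_i\le-\mu_i$ on $\{\mu_i\le\delta\}-\bigcup_y\operatorname{int}B_y$. Put
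\[
P_i:=\{\mu_i\le\delta\}\cup\bigcup_{y\in S\cap C_i}B_y.
\]

Now let the $U_i$ be given. Choose smaller concentric closed balls $B_y'$ with $B'_y\subseteq U_i$ whenever $y\in C_i$. Multiply $\xi$ by a smooth nonnegative function that vanishes near $S$ and equals $1$ outside $\bigcup_yB_y'$. Let $\varphi_t$ be the resulting flow on $X$. It preserves each $C_i$, and for $t\ge0$ it maps each $B_y$ and each $P_i$ into itself. The compact sets $\varphi_t(P_i)$ therefore decrease with $t$, and it suffices to show that their intersection lies in $U_i$.

Let $x$ be in this intersection, so that the backward orbit of $x$ stays in $P_i$. If $x$ lies in some $B'_y$, then $y\in C_i$ and $x\in U_i$. Otherwise (2) shows that the backward orbit is eventually outside all the balls $B_y$, and it cannot return to them. From then on $\mu_i$ is bounded by $\delta$, and grows exponentially in backward time unless it is zero. So the orbit lies in $C_i$, and again $x\in U_i$.
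\end{proof}

\begin{prop}\label{prop:systemN}
For every $N\ge2$, the pair $(X,1)$ has a reflection system.
\end{prop}
\begin{proof}
Enumerate $\cE$ as $e_1,e_2,\dots$ and write $C_i:=C_{e_i}$. We construct diffeomorphisms $r_i$ with $[r_i]=\RRef_{e_i}$ such that the following holds for every $m$:
\begin{itemize}
\item[$(*_m)$] for any neighborhoods $U_1,\dots,U_m$ of $C_1,\dots,C_m$, some diffeomorphism $\varphi$ isotopic to the identity satisfies $\varphi(\supp r_i)\subseteq U_i$ for all $i\le m$.
\end{itemize}
The condition $(*_0)$ is empty. Suppose that $r_1,\dots,r_m$ satisfy $(*_m)$. Apply Lemma \ref{lem:shrink} to $C_1,\dots,C_{m+1}$ to obtain $P_1,\dots,P_{m+1}$. By $(*_m)$ there is $\varphi$ isotopic to the identity with $\varphi(\supp r_i)\subseteq P_i$ for $i\le m$. By Lemma \ref{lem:local} there is $r$ supported in $P_{m+1}$ with $[r]=\RRef_{e_{m+1}}$. Set $r_{m+1}:=\varphi^{-1}r\varphi$. Then $\varphi(\supp r_i)\subseteq P_i$ for all $i\le m+1$, and Lemma \ref{lem:shrink} gives $(*_{m+1})$. The earlier maps $r_i$ are not changed, so the induction produces the whole family.

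Conditions (R1) and (R3) are clear. If $e_i\cdot e_j=0$, apply $(*_m)$ with $m\ge i,j$ and with $U_i$ and $U_j$ disjoint. This shows that $r_i$ and $r_j$ have disjoint supports, which gives (R2).

Given $u\in\cC$, take a conic bundle $p$ with fiber class $u$ and small disks $V_j$ around its critical values. Choose $m$ so that $C_1,\dots,C_m$ include all components of the singular fibers. Apply $(*_m)$ with $U_i=\bigcup_jp^{-1}(V_j)$ for these components and $U_i=X$ otherwise. Then $p\circ\varphi$ satisfies (R4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allN}]
Let $X$ be a very general blowup and $A=1$, so that $G=R_N$ and $\Gamma=\Gamma_N\cap R_N$. This group is normal in $D_N$, since $D_N$ normalizes both $\Gamma_N$ and $R_N$. With the reflection system of Proposition \ref{prop:systemN}, formula \eqref{eq:rho} defines a lift. The remaining assertions follow from Theorem \ref{thm:known}(c) and Proposition \ref{prop:cusps}.
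\end{proof}

\subsection{Why one must pass to $\Lambda_w^2$}

We use the following result of Edmonds \cite[Proposition 2.4]{edmonds}, which is also a main tool in \cite{lee-dp}. Suppose that an orientation-preserving smooth involution of a closed, simply connected $4$-manifold has a fixed point. Then the first mod $2$ Betti number of its fixed set equals the number of summands of the $\Z[\Z/2]$-module $H_2$ that are isomorphic to $\Z$ with the sign action.

\begin{lem}\label{lem:finite}
For $N\ge6$, the group $F:=\langle\RRef_{E_i}\RRef_{E_j}:1\le i<j\le N\rangle\cong(\Z/2)^{N-1}$ does not lift.
\end{lem}
\begin{proof}
Suppose that it lifts. If $N=6$, then $\chi(M_N)=9$ is odd, so the $2$-group $F$ has a fixed point and embeds in $\SO(4)$. This is impossible, because elementary abelian $2$-subgroups of $\SO(4)$ have rank at most $3$.

Let $N\ge7$. The lift of $\RRef_{E_1}\RRef_{E_2}$ has Lefschetz number $N-1\ne0$. Its fixed set is a nonempty disjoint union of points and closed surfaces, with first mod $2$ Betti number $2$. The union $\Sigma$ of the components that are not simply connected is thus a torus, a Klein bottle, or two projective planes. It is $F$-invariant.

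Let $F_0\le F$ be the stabilizer of a component $\Sigma_0$ of $\Sigma$. The kernel of the action of $F_0$ on $\Sigma_0$ acts faithfully by rotations on a normal plane, so it has order at most $2$. The image preserves a metric of constant curvature on $\Sigma_0$. For a torus, the image is an extension of a subgroup of $\OO(2)$ by a group of translations, and has rank at most $4$. The same bound holds for a Klein bottle, by passing to the orientation cover. In both cases $F=F_0$ has rank at most $5$. For a projective plane, the image lies in $\SO(3)$ and $[F:F_0]\le2$, so $F$ has rank at most $4$. Each case contradicts $N-1\ge6$.
\end{proof}

Since $F$ acts trivially on $L/2L$, the lemma also shows that for $6\le N\le9$ the group $\Gamma_N$ in Theorem \ref{thm:main} cannot be replaced by the level-$2$ congruence subgroup of $\Mod^+(M_N)$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
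For $i\ne j$ put $t_{ij}:=T(H-E_i,2E_j)$. By \eqref{eq:eichler} we have $t_{ij}=\RRef_{E_j}\RRef_{H-E_i-E_j}$, so $t_{ij}t_{ji}^{-1}=\RRef_{E_j}\RRef_{E_i}$. By Lemma \ref{lem:finite}, no group containing all the $t_{ij}$ lifts. This proves (a).

For (b) we may take $w=v$. The group $\Gamma\cap\Lambda_v$ corresponds to a lattice $\Pi'$ with $2\Pi_{\rm ev}\le\Pi'\le\Pi_{\rm ev}$ that is invariant under $\RRef_{E_2},\dots,\RRef_{E_N}$. Suppose that $c=\sum c_jE_j$ lies in $\Pi'$ but not in $2\Pi_{\rm ev}$. If some $c_j$ is odd, then $\Pi'$ contains $c-\RRef_{E_j}(c)=2c_jE_j$ and $4E_j$, and hence $2E_j$. If all the $c_j$ are even, then $c-2E_2\in2\Pi_{\rm ev}$, and hence $2E_2\in\Pi'$. In either case $\Gamma$ contains some $t_{1j}$. Conjugating by permutations of the $E_i$ shows that it contains every $t_{ij}$, a contradiction.
\end{proof}

\section{Theorem \ref{thm:anygenus}: Isotropic classes of any genus}\label{sec:anygenus}

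It remains to treat the cusp $f$ for $N\ge10$. We make the Mordell--Weil group act trivially over a disk and then blow up. Fiberwise translations that are trivial over part of the base also appear in \cite{fl}.

\begin{proof}[Proof of Theorem \ref{thm:anygenus}]
If $w$ has minimal genus $0$, then $\Lambda_w$ lifts by \cite[Theorem 1.5]{lee}. Suppose that $w$ has positive minimal genus, so that $N\ge9$ and $w\notin D_N\cdot v$. If also $w\notin D_N\cdot f$, then $\Lambda_w\cap D_N$ is finite by Lemma \ref{lem:orbits}. It is torsion-free, so it is trivial.

In the remaining case we may conjugate by a diffeomorphism and assume that $w=f$. Write $L=L_9\oplus\Z\{E_{10},\dots,E_N\}$ with $L_9=H_2(M_9;\Z)$. By Lemma \ref{lem:orbits}, $\Stab(f)\cap D_N$ is the product of $W_9$ and the group of signed permutations of $E_{10},\dots,E_N$. An element of this product that acts trivially on $f^\perp/\Z f$ has trivial second factor. So by Section \ref{sec:congruence},
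\begin{equation}\label{eq:mw}
\Lambda_f\cap D_N\le\{a\oplus\Id:a\in\MW\}\cong\Z^8.
\end{equation}
We lift the group on the right, which also proves equality in \eqref{eq:mw}.

Let $\pi:X\to\CP^1$ be the elliptic surface of Section \ref{sec:surfaces}, and let $V\subseteq\CP^1$ be a closed disk of regular values. Then $\pi^{-1}(V)$ is the quotient of $V\times\C$ by a family of lattices. A basis $a_1,\dots,a_8$ of $\MW$ acts there by $(z,\zeta)\mapsto(z,\zeta+\ell_i(z))$ for some smooth functions $\ell_i:V\to\C$. Choose a smooth function $\theta:V\to[0,1]$ that equals $1$ near $\partial V$ and $0$ on a smaller open disk $V'$. Define $a_i'\in\Diff^+(X)$ by replacing $\ell_i$ with $\theta\ell_i$ over $V$ and keeping $a_i$ elsewhere.

The maps $a_i'$ commute, preserve every fiber, and are the identity over $V'$. Linear interpolation between $\theta$ and $1$ gives an isotopy from $a_i'$ to $a_i$. Now blow up $N-9$ points in distinct fibers over $V'$. The result is $M_N$, with a holomorphic genus-$1$ Lefschetz fibration of fiber class $f$, which is not relatively minimal if $N\ge10$. The $a_i'$ extend by the identity to commuting diffeomorphisms that preserve every fiber and represent $a_i\oplus\Id$. This is the required lift.

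Finally, $\Lambda_w$ has rank $N-1$. So in cases (b) and (c) it is not contained in $D_N$ when $N\ge10$. When $N=9$ it is always contained in $D_9=\Mod(M_9)$, and therefore lifts.
\end{proof}

\small
\begin{thebibliography}{GGHKP}

\bibitem[BB]{bb} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[CW]{cw} J. Crisp and B. Wiest, Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups, \emph{Algebr. Geom. Topol.} 4 (2004).

\bibitem[Dol]{dolgachev} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[DO]{do} I. Dolgachev and D. Ortland, Point sets in projective spaces and theta functions, \emph{Ast\'erisque} 165 (1988).

\bibitem[Edm]{edmonds} A. Edmonds, Aspects of group actions on four-manifolds, \emph{Topology Appl.} 31 (1989).

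\bibitem[ERT]{ert} B. Everitt, J. Ratcliffe and S. Tschantz, Right-angled Coxeter polytopes, hyperbolic 6-manifolds, and a problem of Siegel, arXiv:1009.3231.

\bibitem[FL]{fl} B. Farb and E. Looijenga, The smooth Mordell--Weil group and mapping class groups of elliptic surfaces, arXiv:2403.15960.

\bibitem[Fre]{freedman} M. Freedman, The topology of four-dimensional manifolds, \emph{J. Differential Geom.} 17 (1982).

\bibitem[FM]{fm} R. Friedman and J. Morgan, On the diffeomorphism types of certain algebraic surfaces I, \emph{J. Differential Geom.} 27 (1988).

\bibitem[GGHKP]{gghkp} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, Pseudo-isotopies of simply connected 4-manifolds, arXiv:2311.11196.

\bibitem[GKT]{gkt} J. Giansiracusa, A. Kupers and B. Tshishiku, Characteristic classes of bundles of K3 manifolds and the Nielsen realization problem, arXiv:1907.07782.

\bibitem[HW]{hw} F. Haglund and D. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008).

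\bibitem[Kap]{kapovich} M. Kapovich, RAAGs in Ham, \emph{Geom. Funct. Anal.} 22 (2012).

\bibitem[Lee1]{lee-dp} S. E. B. Lee, The Nielsen realization problem for high degree del Pezzo surfaces, arXiv:2112.13500.

\bibitem[Lee2]{lee} S. E. B. Lee, Mapping classes fixing an isotropic homology class of minimal genus $0$ in rational $4$-manifolds, arXiv:2303.02789.

\bibitem[LLR]{llr} S. E. B. Lee, T. Lewis and S. Raman, Cyclic Nielsen realization for del Pezzo surfaces, arXiv:2504.17235.

\bibitem[LL1]{ll1} B.-H. Li and T.-J. Li, Symplectic genus, minimal genus and diffeomorphisms, \emph{Asian J. Math.} 6 (2002).

\bibitem[LL2]{ll2} B.-H. Li and T.-J. Li, On the diffeomorphism groups of rational and ruled 4-manifolds, \emph{J. Math. Kyoto Univ.} 46 (2006).

\bibitem[Mor]{morita} S. Morita, Characteristic classes of surface bundles, \emph{Invent. Math.} 90 (1987).

\bibitem[Nag]{nagata} M. Nagata, On rational surfaces II, \emph{Mem. Coll. Sci. Univ. Kyoto Ser. A Math.} 33 (1960).

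\bibitem[PV]{pv} L. Potyagailo and E. Vinberg, On right-angled reflection groups in hyperbolic spaces, \emph{Comment. Math. Helv.} 80 (2005).

\bibitem[Qui]{quinn} F. Quinn, Isotopy of 4-manifolds, \emph{J. Differential Geom.} 24 (1986).

\bibitem[SS]{ss} M. Sch\"utt and T. Shioda, \emph{Mordell--Weil lattices}, Springer, 2019.

\bibitem[Wal]{wall} C. T. C. Wall, Diffeomorphisms of 4-manifolds, \emph{J. London Math. Soc.} 39 (1964).

\bibitem[WW]{ww} Z. W. Wang and A. Wilkinson, Entropy-minimizing Smale diffeomorphisms on rational surfaces, arXiv:2612.00771.

\end{thebibliography}

\end{document}
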